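# A short proof of the blow-up theorem for Hermitian Yang–Mills connections, with the sharp range of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke and Tipler gave a numerical criterion for the pullback of a semistable bundle to a blow-up to carry Hermitian Yang–Mills connections. They also stated that these converge to the connection of the graded object as the exceptional divisor shrinks. We give a short proof based on an a priori estimate, with no approximate solutions and no inversion of a linearised operator. It needs fewer hypotheses and bounds every derivative pointwise. An explicit line bundle shows that the phrase "in any Sobolev norm" in the original statement is too strong. We prove convergence in exactly those norms $W^{k,p}$ in which it holds in general.

## 1. Introduction

### Setting

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. Let $\pi:X'\to X$ be the blow-up along a submanifold $Z$ of codimension $r\ge2$, with exceptional divisor $Z'$. As in [CT], fix a closed real $(1,1)$-form $\lambda$ in the class $-[Z']$ such that
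$$\omega_\varepsilon=\pi^*\omega+\varepsilon\lambda$$
is Kähler for $0<\varepsilon\le\varepsilon_1$. We use $\hat\omega=\omega_{\varepsilon_1}$ as a fixed metric on $X'$, and we often omit $\pi^*$. Slopes are $\mu=c_1\cdot[\omega]^{n-1}/\operatorname{rk}$ and $\mu_\varepsilon=c_1\cdot[\omega_\varepsilon]^{n-1}/\operatorname{rk}$.

Let $E\to X$ be a *sufficiently smooth* semistable bundle. This means that it has a Jordan–Hölder filtration by subbundles
$$0=F_0\subset F_1\subset\dots\subset F_\ell=E,$$
whose quotients $G_i=F_i/F_{i-1}$ are stable of slope $\mu(E)$. Fix a Hermite–Einstein metric $h$ on $G=\operatorname{Gr}(E)=\bigoplus G_i$, with Chern connection $A$.

A *Hermitian Yang–Mills (HYM) connection on $\pi^*E$* is a unitary connection on $\pi^*(G,h)$ whose $(0,1)$-part defines a holomorphic bundle isomorphic to $\pi^*E$, and whose curvature satisfies $i\Lambda_\varepsilon F=\kappa_\varepsilon\operatorname{Id}$. Here $\Lambda_\varepsilon$ is contraction with $\omega_\varepsilon$, and
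$$\kappa_\varepsilon=2\pi n\,\mu_\varepsilon(E)\Big/\int\omega_\varepsilon^n=\kappa_0+O(\varepsilon).$$

### Previous results

The main theorem of Clarke and Tipler [CT, Theorem 1.1] assumes that $r\ge3$, that the $G_i$ are pairwise non-isomorphic, and that the filtration is unique. It states that HYM connections $A_\varepsilon$ exist for all small $\varepsilon$ if and only if $\mu_\varepsilon(F_i)<\mu_\varepsilon(E)$ for $0<i<\ell$ and all small $\varepsilon$. It also states that one can then arrange $A_\varepsilon\to\pi^*A$ "in any Sobolev norm".

Their argument follows Sektnan and Tipler [ST]. It builds approximate solutions to every order, bounds the inverse of a degenerating linearised operator, and applies a quantitative implicit function theorem. We know of no other proof.

For stable $E$, stability of the pullback is due to Buchdahl [Bu] and Sibley [Si]. When moreover $Z$ is finite, Dervan and Sektnan [DS] construct the connections by gluing. Napame and Tipler [NT] treat stability in the toric case.

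When the base metrics do not degenerate, convergence to the graded object is proved in [CT2, De] using Kuranishi slices and moment maps, and in [Kl] using Uhlenbeck compactness. Those results do not cover the family $\omega_\varepsilon$.

### Results

Let $s$ be the defining section of $\mathcal O_{X'}(Z')$. By the $\partial\bar\partial$-lemma, this line bundle has a metric with $i\partial\bar\partial\log|s|^2=2\pi\lambda$ off $Z'$. Put
$$\rho=(|s|^2+\varepsilon)^{1/2}.$$

**Theorem 1.** *There are constants $\varepsilon_0>0$ and $C_k$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

**(a)** *The bundle $\pi^*E$ is $\omega_\varepsilon$-stable if and only if $\mu_\varepsilon(S)<\mu_\varepsilon(E)$ for every subbundle $0\ne S\subsetneq E$ with $\mu(S)=\mu(E)$.*

**(b)** *If the Jordan–Hölder filtration by subbundles is unique, then $\pi^*E$ has an HYM connection if and only if $\mu_\varepsilon(F_i)<\mu_\varepsilon(E)$ for $0<i<\ell$.*

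**(c)** *Whenever $\pi^*E$ has an HYM connection, it has one, $A_\varepsilon$, such that*
$$|\nabla^k(A_\varepsilon-\pi^*A)|\le C_k\,\sqrt\varepsilon\,|\log\varepsilon|\,\rho^{-k}\qquad\text{on }X',\text{ for all }k\ge0.$$
*Norms and derivatives are taken using $h$, $A$, and either $\omega_\varepsilon$ or $\hat\omega$.*

**Corollary 2.** *As $\varepsilon\to0$, the difference $a_\varepsilon=A_\varepsilon-\pi^*A$ tends to zero uniformly on $X'$, and in $C^\infty$ on compact subsets of $X'\setminus Z'$. For $1\le p<\infty$ it also tends to zero*

- *in the weighted Sobolev norms $\sum_{j\le k}\|\rho^j\nabla^ja_\varepsilon\|_{L^p}$ of every order $k$;*
- *in $W^{k,p}(X',\omega_\varepsilon)$ if $(k-1)p<2r$;*
- *in $W^{k,p}(X',\hat\omega)$ if $(k-1)p<2$.*

**Proposition 3.** *For all $n\ge r\ge2$ there is an example, with $E$ a line bundle, in which no family of HYM connections converges to $\pi^*A$ in $W^{k,p}(\omega_\varepsilon)$ if $(k-1)p\ge2r$, or in $W^{k,p}(\hat\omega)$ if $(k-1)p\ge2$.*

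A line bundle satisfies all the hypotheses that [CT] places on $E$. So the words "in any Sobolev norm" are false for unweighted norms on all of $X'$. For example, in the spaces $L^2_d(\omega_\varepsilon)$ used in [CT], convergence holds in general exactly when $d\le r$.

Apart from this necessary correction, Theorem 1 and Corollary 2 contain the whole of [CT, Theorem 1.1]. They also allow $r=2$ and isomorphic $G_i$, and they give a rate. Parts (a) and (c) do not need the filtration to be unique.

### Method and tools

Existence follows from a short stability argument. The main work, as [CT] stresses, is the asymptotic behaviour.

As in [ST, CT], we write $\bar\partial_E=\bar\partial_A+\gamma$ with $\gamma$ coclosed and let automorphisms of $G$ act on $\gamma$. The new step is to read the automorphism off the exact solution, by Gram–Schmidt. An integration by parts then shows, one column at a time, that $\gamma$ is small. A scalar differential inequality then controls the metric.

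We use the following standard results.

- The Donaldson–Uhlenbeck–Yau theorem [Do, UY], which is already needed to define $A$: a holomorphic bundle on a compact Kähler manifold has a Hermite–Einstein metric if and only if it is polystable.
- Basic facts from [Ko]. A Hermite–Einstein metric is unique up to automorphisms, and holomorphic endomorphisms are parallel for it. A subbundle of a Hermite–Einstein bundle has at most the same slope, and is a direct summand if the slopes are equal.
- The weak Harnack inequality and the interior $L^p$ and Schauder estimates on Euclidean balls [GT].

No result of [CT] or [ST] is used.

Throughout, $\varepsilon$ is small, and $c,C>0$ denote constants independent of $\varepsilon$. The symbol $\asymp$ means comparable up to such constants. Since $\omega_\varepsilon=(1-\varepsilon/\varepsilon_1)\omega+(\varepsilon/\varepsilon_1)\hat\omega$, we have
$$\omega\le(1+C\varepsilon)\,\omega_\varepsilon,\qquad \omega_\varepsilon\asymp\omega+\varepsilon\hat\omega.\tag{1}$$

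## 2. Existence

The arguments in this section are of a familiar kind. Compare [BS] for the lemma, and [GKP, De] for finiteness arguments in the variation of stability.

**Lemma 4.** *A saturated subsheaf $S\subset E$ with $\deg S=\mu(E)\operatorname{rk}S$ is a term of some Jordan–Hölder filtration of $E$ by subbundles.*

*Proof.* We use induction on $\ell$, the case $\ell=1$ being the definition of stability. Put $F=F_{\ell-1}$ and $S_1=S\cap F$. Both $S_1\subset F$ and $S/S_1\subset G_\ell$ satisfy $\deg\le\mu(E)\operatorname{rk}$, so both satisfy equality. As $S_1$ is saturated in $F$, it is by induction a term of a Jordan–Hölder filtration of $F$ by subbundles. If $S=S_1$, we are done.

Otherwise, by stability, $S/S_1$ has the same rank and degree as $G_\ell$. Hence $S/S_1\to G_\ell$ is an isomorphism outside codimension two. The sheaf $S/S_1$ is reflexive, being saturated in the bundle $E/S_1$, so this map is an isomorphism everywhere. Thus $E/S_1=F/S_1\oplus S/S_1$. So $S$ is a subbundle with $S/S_1\cong G_\ell$ and $E/S\cong F/S_1$, which gives the required filtration. ∎

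**Proof of Theorem 1(a).** Necessity is clear. For sufficiency, let $S'\subset\pi^*E$ be saturated, of rank $0<m<\operatorname{rk}E$, with $\mu_\varepsilon(S')\ge\mu_\varepsilon(E)$. We show that $S'$ is the pullback of a subbundle of slope $\mu(E)$.

The sheaf $S=\pi_*S'$ is saturated in $E=\pi_*\pi^*E$ and agrees with $S'$ off $Z$. Since $r\ge2$, we have $c_1(S)=\pi_*c_1(S')$.

Fix a metric on $E$. Under the nonzero map $\det S'\to\pi^*\bigwedge^mE$, a local holomorphic frame of $\det S'$ gives a holomorphic section $\tau$. Put
$$T=N\omega+\tfrac{i}{2\pi}\partial\bar\partial\log|\tau|^2 .$$
This is a globally defined closed current in the class $N[\omega]-c_1(S')$. It is positive for a constant $N$ depending only on the curvature of $E$. By (1) and the assumption on $S'$,
$$N\!\int\omega^n-m\mu(S)=\int T\wedge\omega^{n-1}\le(1+C\varepsilon)\int T\wedge\omega_\varepsilon^{n-1}\le N\!\int\omega^n-m\mu(E)+C\varepsilon,$$
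with $C$ independent of $S'$. Together with semistability, this gives
$$\mu(E)-C\varepsilon\le\mu(S)\le\mu(E).$$

The same estimate bounds the mass of the positive current $\pi_*T$ on $X$. Hence the integral class $c_1(S)=N[\omega]-[\pi_*T]$ lies in a fixed bounded subset of $H^2(X,\mathbb R)$. So $\mu(S)$ lies in a fixed finite set, and therefore $\mu(S)=\mu(E)$ once $\varepsilon_0$ is small.

By Lemma 4, $S$ is a subbundle. The saturated subsheaves $S'$ and $\pi^*S$ agree off $Z'$, so they are equal. ∎

**Proof of Theorem 1(b).** By Lemma 4 and uniqueness, the $F_i$ are the only subbundles of slope $\mu(E)$. So the inequalities imply stability by (a), and an HYM connection exists.

Conversely, suppose that one exists. Then $\mu_\varepsilon(F_i)\le\mu_\varepsilon(E)$. If equality holds for some $0<i<\ell$, there is a holomorphic projection of $\pi^*E$ onto $\pi^*F_i$. It descends to $X$ by Hartogs' theorem. Its kernel is a nonzero subbundle of slope $\mu(E)$ that does not contain $F_1$, a contradiction. ∎

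## 3. Three facts about the metrics $\omega_\varepsilon$

Write $\Delta=i\Lambda_\varepsilon\partial\bar\partial$ on functions, and $\Lambda$ for contraction with $\omega$. Let $\|\cdot\|$ be the $L^2$ norm on $(X\setminus Z,\omega)$, and $\|\cdot\|_\varepsilon$ the $L^2$ norm on $(X',\omega_\varepsilon)$.

### 3.1. Energy on $X'$ controls energy on $X$

A $(1,0)$-form satisfies $|\alpha|_\omega^2\,\omega^n=n\,i\alpha\wedge\bar\alpha\wedge\omega^{n-1}$. So (1) gives
$$\|\alpha\|\le C\|\alpha\|_\varepsilon\tag{2}$$
for 1-forms with values in any Hermitian bundle.

In particular, a smooth section $u$ of $\pi^*\operatorname{End}G$ is bounded and has square-integrable derivative on $X\setminus Z$. Since $Z$ has real codimension at least four, $u\in W^{1,2}(X)$. We may therefore integrate by parts on $X$. We may also use the Poincaré inequality of the fixed connection $A$:
$$\|u\|\le C\|\nabla_Au\|\quad\text{if $u$ is $L^2(X,\omega)$-orthogonal to the parallel sections.}\tag{3}$$

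### 3.2. Rescaled charts

Cover $Z'$ by finitely many bounded charts $(y,t,w)\in\mathbb C^{n-r}\times\mathbb C\times\mathbb C^{r-1}$ in which $\pi(y,t,w)=(y,t,tw)$. Take each to be relatively compact in a larger such chart. In these charts $\rho^2\asymp|t|^2+\varepsilon$, and by (1),
$$\omega_\varepsilon\asymp|dy|^2+|dt|^2+\rho^2|dw|^2 .$$
Hence $\Lambda_\varepsilon\hat\omega\asymp\rho^{-2}$ and $\omega_\varepsilon^n\asymp\rho^{2r-2}\hat\omega^n$ on $X'$. Integrating in $t$ gives
$$\int\rho^{-b}\,\hat\omega^n\le C_b\quad(b<2),\qquad\int\rho^{-b}\,\omega_\varepsilon^n\le C_b\quad(b<2r).\tag{4}$$

For $x=(y_0,t_0,w_0)$ put $\rho_x=\rho(x)$. On the closed unit ball of $\mathbb C^n$, define
$$\Phi_x(\zeta_1,\zeta_2,\zeta_3)=(y_0+c\rho_x\zeta_1,\ t_0+c\rho_x\zeta_2,\ w_0+c\zeta_3).$$
Here $c$ is small enough that $\rho\asymp\rho_x$ on the image. For $x$ outside these charts we have $\rho_x\asymp1$, and we let $\Phi_x$ be an ordinary coordinate ball of fixed size.

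We trivialise bundles by unitary frames pulled back from $X$. For a form $\alpha$ and a positive function $b$, we write $\alpha=\mathcal O(b)$ if
$$\|\Phi_x^*\alpha\|_{C^k}\le C_k\,b(x)\quad\text{for every $k$, uniformly in $x$ and $\varepsilon$.}$$

The map $\pi\circ\Phi_x-\pi(x)$ is $\rho_x$ times a polynomial map with bounded coefficients. So a $j$-form pulled back from $X$ is $\mathcal O(\rho^j)$. Also $\lambda=\mathcal O(1)$ and $\varepsilon\le\rho^2$. Hence *the metrics $\rho_x^{-2}\Phi_x^*\omega_\varepsilon$ are uniformly equivalent to the Euclidean metric and bounded in every $C^k$.*

For $(1,1)$-forms $\alpha$ in a $C^\infty$-bounded set on $X$, we get
$$\Lambda_\varepsilon\alpha-\Lambda\alpha=\mathcal O(\varepsilon\rho^{-2}),\tag{5}$$
because
$$(\Lambda_\varepsilon\alpha-\Lambda\alpha)\,\omega_\varepsilon^n=n\alpha\wedge(\omega_\varepsilon^{n-1}-\omega^{n-1})-(\Lambda\alpha)(\omega_\varepsilon^n-\omega^n)=\mathcal O(\varepsilon\rho^{2n-2}).$$

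### 3.3. A mean value inequality

**Lemma 5.** *There is a fixed compact set $Q\subset X'\setminus Z'$, with nonempty interior, with the following property. If $u\in C^\infty(X',\mathbb R)$ satisfies $\Delta u\ge-b\rho^{-2}$ for a constant $b\ge0$, then*
$$\int_Q\big(\max_{X'}u-u\big)\,\omega^n\le Cb\,|\log\varepsilon|.$$

*Proof.* On a small fixed neighbourhood $U$ of $Z'$ we have
$$|\nabla s|_{\omega_\varepsilon}^2\ge c,\qquad 2\pi\Lambda_\varepsilon\lambda=2\pi\,\frac{\Lambda_\varepsilon\hat\omega-n}{\varepsilon_1-\varepsilon}\ge c\rho^{-2}.$$
The first bound holds because $s$ vanishes transversally and $\omega_\varepsilon\le C\hat\omega$. So on $U$,
$$\Delta\log\rho^2=\frac{\varepsilon\,|\nabla s|_{\omega_\varepsilon}^2}{\rho^4}+\frac{2\pi|s|^2\Lambda_\varepsilon\lambda}{\rho^2}\ge c\rho^{-2}.$$
Thus $u+(b/c)\log\rho^2$ is subharmonic on $U$, and it attains its maximum over $X'$ on $Q=X'\setminus U$. Since $\varepsilon\le\rho^2\le C$, the function $v=\max u-u\ge0$ satisfies $\min_Qv\le Cb|\log\varepsilon|$.

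Cover $Q$ by finitely many fixed coordinate balls $D$, with connected union, whose fourfold dilates stay away from $Z'$. On these dilates $\omega_\varepsilon\to\omega$ smoothly and $\Delta v\le Cb$. The weak Harnack inequality [GT, Theorem 8.18] gives
$$\int_Dv\,\omega^n\le C\big(\inf_Dv+b\big).$$
Start from a ball containing a minimum point of $v|_Q$ and pass along overlapping balls. This gives the claim. ∎

## 4. Convergence

We prove Theorem 1(c). Let $H$ be an $\omega_\varepsilon$-Hermite–Einstein metric on $\pi^*E$. For maps into $\pi^*E$, norms, adjoints and derivatives always use $H$ and its Chern connection on the target. A subscript on $\nabla$ names the connection on the source.

We recall the Bochner formulas [Ko]. Let $\psi$ be a fibrewise injective holomorphic map into $\pi^*E$ from a Hermitian holomorphic bundle with Chern connection $B$. Put $e=i\Lambda_\varepsilon F_B-\kappa_\varepsilon\operatorname{Id}$. Then
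$$\Delta|\psi|^2=|\nabla_B\psi|_{\omega_\varepsilon}^2+\operatorname{tr}(\psi^*\psi\,e),\qquad\Delta\log|\psi|^2\ge-|e|.\tag{6}$$
The second formula follows from the first by Cauchy–Schwarz. If $\psi$ is an isomorphism, comparing the curvatures of the determinant lines gives
$$\Delta\log\det(\psi^*\psi)=\operatorname{tr}e.\tag{7}$$

### Step 1. Choice of gauge

After an automorphism of $G$, we may assume that the $G_i$ are mutually orthogonal. We identify isomorphic $G_i$ isometrically. A parallel map $G_j\to G_i$ is then a scalar if $G_i=G_j$, and is zero otherwise.

A smooth splitting $\iota:G\to E$ of the filtration satisfies $\bar\partial\iota=\iota\gamma_0$, with $\gamma_0\in\Omega^{0,1}(X,\operatorname{End}G)$ strictly upper triangular. We can arrange that $\bar\partial_A^*\gamma_0=0$ on $(X,\omega)$. Indeed, replace $\iota$ by $\iota(\operatorname{Id}+\xi)$, with $\xi$ on the $d$-th superdiagonal. This adds $\bar\partial_A\xi$ to the $d$-th superdiagonal of $\gamma_0$ and leaves the earlier ones unchanged. By Hodge theory we can therefore make the superdiagonals coclosed in turn, for $d=1,\dots,\ell-1$. Fix such an $\iota$, independent of $\varepsilon$.

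Now apply Gram–Schmidt to each group of maps $\iota|_{G_i}$ having the same source. Do so in the order of the indices, using the inner product $\int\operatorname{tr}(\psi_1^*\psi_2)\,\omega^n$. Normalise the resulting maps $\phi_i:G_i\to E$ by
$$\|\phi_i\|^2=\operatorname{rk}G_i\int\omega^n.$$
If the $G_i$ are pairwise non-isomorphic, this only rescales each $\iota|_{G_i}$.

We obtain $\phi=(\phi_1,\dots,\phi_\ell)=\iota g$, where $g$ is a parallel upper triangular automorphism of $G$ depending on $\varepsilon$. Put
$$f=\phi^*\phi,\qquad\gamma=g^{-1}\gamma_0g,\qquad\text{so that}\quad\bar\partial\phi=\phi\gamma .$$
The construction has two consequences.

- Every block of $f-\operatorname{Id}$ is orthogonal to the parallel sections, so (3) applies to it.
- Every block of $\gamma$ lies in the space $W$ spanned by the forms $g_1\gamma_0g_2$, where $g_1,g_2$ are parallel endomorphisms of $G$.

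The space $W$ consists of smooth $\bar\partial_A^*$-closed forms on $X$. It is finite-dimensional and independent of $\varepsilon$, so all fixed norms on it are equivalent.

### Step 2. The form $\gamma$ is $O(\sqrt\varepsilon)$

Let $V_j=G_1\oplus\dots\oplus G_j$ and $\gamma_j=\gamma|_{V_j}$ for $1\le j\le\ell$. We prove by induction that $\|\gamma_j\|\le C\sqrt\varepsilon$. The case $j=1$ holds because $\gamma_1=0$.

Assume the bound for $j$. The map $\psi=\phi|_{V_j}$ is holomorphic for $\bar\partial_A+\gamma_j$, whose Chern connection is $B_j=A+\gamma_j-\gamma_j^*$. Its curvature is
$$F_{B_j}=F_A+\partial_A\gamma_j-\bar\partial_A\gamma_j^*-\gamma_j\wedge\gamma_j^*-\gamma_j^*\wedge\gamma_j .$$
Since $\gamma_j$ is coclosed, the Kähler identities show that $\Lambda$ kills the two linear terms. So $i\Lambda F_{B_j}=\kappa_0\operatorname{Id}+O(\varepsilon)$ in $C^\infty(X)$. By (5),
$$e_j:=i\Lambda_\varepsilon F_{B_j}-\kappa_\varepsilon\operatorname{Id}=\mathcal O(\varepsilon\rho^{-2}).\tag{8}$$

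By (6), Lemma 5 applies to $\log|\psi|^2$ with $b=C\varepsilon$. Since $\int_Q\log|\psi|^2\,\omega^n\le\|\psi\|^2\le C$, it gives
$$\max|\psi|\le C.\tag{9}$$
Integrate the first formula of (6) against $\omega_\varepsilon^n$. By (4), (8) and (9), we get $\|\nabla_{B_j}\psi\|_\varepsilon^2\le C\varepsilon$. Using (2), the bound on $\gamma_j$, and then (3), we obtain
$$\|\nabla_A\psi\|\le C\sqrt\varepsilon,\qquad\|\psi^*\psi-\operatorname{Id}\|\le C\sqrt\varepsilon.\tag{10}$$

If $j<\ell$, let $\beta=\gamma|_{G_{j+1}}\in W$ be the next column. Then $\bar\partial\phi_{j+1}=\psi\beta$, so the Leibniz rule gives
$$\beta=\bar\partial_A(\psi^*\phi_{j+1})-(\partial_A\psi)^*\phi_{j+1}-(\psi^*\psi-\operatorname{Id})\beta .$$
Take the $L^2(X,\omega)$ inner product with $\beta$. The first term on the right drops out because $\bar\partial_A^*\beta=0$. Since $\max|\beta|\le C\|\beta\|$ and $\|\phi_{j+1}\|\le C$, (10) yields
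$$\|\beta\|^2\le C\sqrt\varepsilon\,\big(\|\beta\|+\|\beta\|^2\big).$$
Thus $\|\beta\|\le C\sqrt\varepsilon$, which completes the induction.

In particular, (8) and (9) hold for $j=\ell$, where $\psi=\phi$. Write $B=B_\ell$ and $e=e_\ell$.

### Step 3. The endomorphism $f$ is uniformly close to the identity

Put $\eta=\varepsilon|\log\varepsilon|$, $u=f-\operatorname{Id}$ and $\delta=\max|u|$. By (9), $\delta\le C$. We show that $\delta\le C\eta$.

Consider the following variant of Donaldson's distance between metrics [Do]:
$$\sigma=\operatorname{tr}(f-\operatorname{Id})-\log\det f .$$
It is the sum of $t-1-\log t$ over the eigenvalues $t$ of $f$. These are bounded above, so $\sigma\ge c|u|^2$ everywhere. Also $\sigma\le|u|^2$ wherever $|u|\le\frac12$.

By (6), (7) and (8),
$$\Delta\sigma=|\nabla_B\phi|_{\omega_\varepsilon}^2+\operatorname{tr}(ue)\ \ge\ |\nabla_B\phi|_{\omega_\varepsilon}^2-C\delta\varepsilon\rho^{-2}.\tag{11}$$
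Integrating (11) gives $\|\nabla_B\phi\|_\varepsilon^2\le C\delta\varepsilon$. We have $\nabla_Au=\nabla_B(\phi^*\phi)-[B-A,u]$, and the commutator has norm at most $C\delta\sqrt\varepsilon$. So (2) and (3) give
$$\|u\|^2\le C\delta\varepsilon.$$

By (11), Lemma 5 applies to $\sigma$ with $b=C\delta\varepsilon$. Adding the two estimates,
$$\int_Q\big(\max\sigma-\sigma+|u|^2\big)\,\omega^n\le C\delta\eta .$$
At some point of $Q$ the integrand is therefore at most $C\delta\eta$. This bound tends to zero with $\varepsilon$, so at that point $|u|\le\frac12$, and hence $\sigma\le|u|^2$. It follows that $\max\sigma\le C\delta\eta$. Since $c\delta^2\le\max\sigma$, we conclude that
$$\max|f-\operatorname{Id}|\le C\eta.\tag{12}$$

### Step 4. Derivatives

What remains is interior regularity. The Hermite–Einstein equation for $H$ reads $i\Lambda_\varepsilon\bar\partial_B(f^{-1}\partial_Bf)=-e$, that is,
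$$i\Lambda_\varepsilon\bar\partial_B\partial_Bu=i\Lambda_\varepsilon\big(\bar\partial_Bu\wedge f^{-1}\partial_Bu\big)-fe .$$
Pull this back by $\Phi_x$ and multiply by $\rho_x^2$. On the unit ball it takes the form
$$Lu=R(\zeta,u,Du).$$
Here $L=g^{j\bar k}\partial_j\partial_{\bar k}$ is the scalar Laplacian of $\rho_x^{-2}\Phi_x^*\omega_\varepsilon$, acting on each entry. The term $R$ is a polynomial of degree two in $Du$. Its coefficients are smooth in $(\zeta,u)$ for $|u|\le\frac12$, with uniform bounds on all derivatives. By (8), $R(\zeta,0,0)$ is $O(\varepsilon)$ in every $C^k$. With (12), this gives
$$|Lu|\le C\big(|Du|^2+|Du|+\eta\big).$$

The interior $L^p$ estimate [GT, Theorem 9.11] and Sobolev embedding give, on a ball of radius $t\le1$ centred at $\zeta$,
$$|Du(\zeta)|\le C\big(t^{-1}\sup|u|+t\sup|Lu|\big).$$
Let $M=\max(1-|\zeta|)|Du(\zeta)|$. If $M>0$, let it be attained at $\zeta_0$, and put $d=(1-|\zeta_0|)/2$. Then $|Du|\le M/d$ on the ball of radius $d$ about $\zeta_0$. Taking $t=\theta d$ with $0<\theta\le1$, we obtain
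$$M\le C'\big(\eta/\theta+\theta M(M+1)\big)$$
for a uniform constant $C'\ge1$. The choice $\theta=1/(2C'(M+1))$ gives $M\le4C'^2\eta(M+1)$. Hence $M\le C\eta$.

So $u$, $Du$ and $Lu$ are $O(\eta)$ on smaller balls. The $L^p$ estimate bounds $u$ by $C\eta$ in $C^{1,\alpha}$. If $u$ is $O(\eta)$ in $C^{k,\alpha}$, then $R$ is $O(\eta)$ in $C^{k-1,\alpha}$, and the Schauder estimate gains one derivative. Thus $u=\mathcal O(\eta)$, where $\mathcal O$ now refers to the ball of radius $\frac12$.

The map $\phi f^{-1/2}:\pi^*(G,h)\to(\pi^*E,H)$ is an isometry. Let $A_\varepsilon$ be the pullback under it of the Chern connection of $H$. This is an HYM connection on $\pi^*E$, with $(0,1)$-part $f^{1/2}\circ\bar\partial_B\circ f^{-1/2}$. Since $\sqrt\varepsilon\le\rho$,
$$(A_\varepsilon-A)^{0,1}=\gamma-(\bar\partial_Bf^{1/2})f^{-1/2}=\mathcal O(\sqrt\varepsilon\,\rho)+\mathcal O(\eta)=\mathcal O\big(\sqrt\varepsilon\,|\log\varepsilon|\,\rho\big).$$
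The $(1,0)$-part is minus the adjoint of this, so it obeys the same bound.

Passing from $\rho_x^{-2}\omega_\varepsilon$ to $\omega_\varepsilon$ multiplies the norm of a covariant $(k+1)$-tensor by $\rho_x^{-k-1}$. This proves (c) for $\omega_\varepsilon$. It also holds for $\hat\omega$, because in the fixed charts $\Phi_x^{-1}$ is affine with derivative $O(\rho_x^{-1})$. ∎

**Proof of Corollary 2.** Only the last two items need an argument. Choose $\nu\in(0,1]$ so that $(k-1+\nu)p$ is less than $2r$, respectively less than $2$. Since $\sqrt\varepsilon\le\rho\le C$, Theorem 1(c) gives
$$|\nabla^ja_\varepsilon|\le C\varepsilon^{\nu/2}|\log\varepsilon|\,\rho^{-(k-1+\nu)}\qquad(j\le k).$$
Now apply (4). ∎

## 5. Sharpness

We prove Proposition 3. This section is independent of the proof of Theorem 1.

First let $n=r$. Take
$$X=\mathbb C^n/\sqrt\pi\,\mathbb Z[i]^n,\qquad\omega=\tfrac i{2\pi}\partial\bar\partial|z|^2,\qquad Z=\{0\}.$$
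The class $[\omega]$ is integral. So there is a Hermitian holomorphic line bundle $E$ with $\frac i{2\pi}F_A=\omega$, and $A$ is HYM. Take the standard form $\lambda=\frac i{2\pi}\partial\bar\partial(\chi\log|z|^2)$, extended smoothly across $Z'$, where $\chi$ is a cutoff equal to $1$ near $0$.

Put $x=|z|^2$ and $q=\varepsilon/(x+\varepsilon)$. Near $Z'$, the eigenvalues of $\omega_\varepsilon$ relative to $\omega$ are $1$ in the complex radial direction and $1+\varepsilon/x$ in the other $n-1$ directions. Hence
$$\Lambda_\varepsilon\omega=n-(n-1)q .$$
On $Z'$ this equals $1$ for every $\varepsilon$, whereas $\Lambda\omega=n$. So the expansion $i\Lambda_\varepsilon F_A=\kappa_0\operatorname{Id}+O(\varepsilon)$, used in [CT, §4.2], fails along $Z'$.

Let $A+a$ be any HYM connection on $\pi^*E$, and put $\Theta=\omega+\frac i{2\pi}da$. Then $\Lambda_\varepsilon\Theta=nb_\varepsilon$, where the constants $b_\varepsilon=\kappa_\varepsilon/\kappa_0$ tend to $1$. Near $Z'$, therefore,
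$$\tfrac i{2\pi}\Lambda_\varepsilon\,da=n(b_\varepsilon-1)+(n-1)q.\tag{13}$$
Both ranges in Proposition 3 force $k\ge2$, which we now assume.

**The metric $\omega_\varepsilon$.** Since $\Lambda_\varepsilon$ is parallel, (13) gives $|\nabla^{k-1}q|\le C|\nabla^ka|$. The substitution $z=\sqrt\varepsilon\,z'$ turns $\varepsilon^{-1}\omega_\varepsilon$ into a fixed metric and $q$ into $(1+|z'|^2)^{-1}$. Thus
$$\int_{\{x<\varepsilon\}}|\nabla^{k-1}q|^p\,\omega_\varepsilon^n=c_{k,p}\,\varepsilon^{\,n-(k-1)p/2}.$$
The constant $c_{k,p}$ is positive. Indeed, radial rays are geodesics with affine parameter $|z'|$, and $q$ is not a polynomial along them. So $\|a\|_{W^{k,p}(\omega_\varepsilon)}\ge c$ whenever $(k-1)p\ge2n$.

**The fixed metric.** On a fixed neighbourhood of $Z'$, replace $a$ by its average over $U(n)$. This preserves (13) and increases the norms by at most a fixed factor. The closed invariant $(1,1)$-form $\Theta$ can then be written as
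$$\Theta=\tfrac i{2\pi}\Big(v(x)\,\partial\bar\partial\log x+v'(x)\,\frac{\partial x\wedge\bar\partial x}{x}\Big).$$
Its restriction to $Z'$ is exact and equals $v(0)$ times the Fubini–Study form, so $v(0)=0$. The HYM equation becomes
$$v'+(n-1)\frac v{x+\varepsilon}=nb_\varepsilon .$$
Its solution is $v=b_\varepsilon\big(x+\varepsilon-\varepsilon^n(x+\varepsilon)^{1-n}\big)$. In the chart $z=t(1,w)$ this gives
$$\frac{da(\partial_t,\partial_{\bar t})}{1+|w|^2}=v'-1=b_\varepsilon-1+(n-1)b_\varepsilon\Big(1+\frac{|t|^2(1+|w|^2)}\varepsilon\Big)^{-n}.$$
Differentiate $k-1$ times in $\operatorname{Re}t$, and integrate the $p$-th power of the absolute value over $\{|t|^2<\varepsilon,\ |w|<1\}$. The substitution $t=\sqrt\varepsilon\,t'$ gives
$$\|a\|_{W^{k,p}(\hat\omega)}^p\ge c\,\varepsilon^{\,1-(k-1)p/2}.$$
This is bounded below whenever $(k-1)p\ge2$.

**The case $n>r$.** Take the product of the $r$-dimensional example with a flat torus $Y$ of dimension $n-r$, and let $Z=Y\times\{0\}$. Given an HYM connection $A+a$, average $a$ over the translations of $Y$. Then $da$ vanishes on $TY\times TY$, so restricting to a slice gives an HYM connection in the $r$-dimensional example. These operations increase the norms by at most a fixed factor, so the same lower bounds hold. ∎

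## References

[Bu] N. Buchdahl, *Blowups and gauge fields*, Pacific J. Math. 196 (2000), 69–111.

[BS] N. Buchdahl and G. Schumacher, *Polystability and the Hitchin–Kobayashi correspondence*, arXiv:2002.03548.

[CT] A. Clarke and C. Tipler, *Blowing-up Hermitian Yang–Mills connections*, arXiv:2301.00525.

[CT2] A. Clarke and C. Tipler, *Semi-stability and local wall-crossing for hermitian Yang–Mills connections*, arXiv:2304.05245.

[De] R. Delloque, *Continuity of HYM connections with respect to metric variations*, arXiv:2403.16814.

[DS] R. Dervan and L. M. Sektnan, *Hermitian Yang–Mills connections on blowups*, J. Geom. Anal. 31 (2021), 516–542.

[Do] S. K. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985), 1–26.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

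[GKP] D. Greb, S. Kebekus and T. Peternell, *Movable curves and semistable sheaves*, arXiv:1408.4308.

[Kl] N. Klemyatin, *Limiting properties of Hermitian–Einstein metrics under variation of the Kähler class*, arXiv:2611.03025.

[Ko] S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton University Press, 1987.

[NT] A. Napame and C. Tipler, *Toric sheaves, stability and fibrations*, arXiv:2210.04587.

[ST] L. M. Sektnan and C. Tipler, *Hermitian Yang–Mills connections on pullback bundles*, Calc. Var. Partial Differential Equations 63 (2024), article 13.

[Si] B. Sibley, *Asymptotics of the Yang–Mills flow for holomorphic vector bundles over Kähler manifolds: the canonical structure of the limit*, J. Reine Angew. Math. 706 (2015), 123–191.

[UY] K. Uhlenbeck and S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986), S257–S293.
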